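\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Transitive Acyclic Complexes on $pq$ Vertices]
{Vertex--Transitive Acyclic Complexes on $pq$ Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
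We prove the evasiveness conjecture for almost all numbers of variables which are products of two primes. We also construct a contractible vertex--transitive complex on $15$ vertices which is not a simplex, so that contractibility cannot decide the first open case of the conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Rivest and Vuillemin \cite{RV} proved that a non-constant monotone Boolean function of $n$ variables with a transitive group of symmetries is \emph{evasive} if $n$ is a prime power: every decision tree for it has depth $n$. The \emph{evasiveness conjecture} asserts the same for all $n$. It has been verified for $n=6$, $10$, $12$ \cite{G6,G10,G12} and for $n=14$ \cite{TWD}. To our knowledge no other values of $n$ have been settled in the literature.

Kahn, Saks and Sturtevant \cite{KSS} observed that the simplicial complex associated to a non-evasive function is contractible. Let us call a finite complex \emph{transitive} if its automorphism group is transitive on the vertices, and \emph{acyclic} if its reduced integral homology is zero. The conjecture then holds for $n$ whenever every transitive acyclic complex on $n$ vertices is a simplex. A useful example is the $6$--vertex projective plane, on which $A_5$ acts transitively. It is acyclic at every odd prime. However, the subgroup $A_4$ is already transitive, and Smith theory shows that no proper invariant complex on these six vertices can be acyclic at the prime $2$.

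In this article we determine how far such arguments reach when $n$ is a product of two primes. A \emph{minimal transitive} group is a transitive permutation group with no proper transitive subgroup.

\begin{thma}
Let $n=pq$, where $p$ and $q$ are distinct primes. If $K$ is a transitive acyclic complex on $n$ vertices which is not a simplex, then every minimal transitive subgroup of $\Aut(K)$ is a non-abelian simple group. The evasiveness conjecture holds for all such $n\le x$, with $O(x^{1/2})$ possible exceptions.
\end{thma}

The number of products $pq\le x$ is asymptotic to $x\log\log x/\log x$, so almost all of them are covered. For $n=2p$ we make the exceptions explicit (Proposition \ref{prop:twop}). We also treat $n=mq$ for a fixed prime power $m$ and almost all primes $q$ (Theorem \ref{thm:mq}). These results, apart from the first assertion of Theorem A, depend on the classification of finite simple groups.

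The smallest value of $n$ for which the conjecture is open is $15$, and it is among the exceptions. This leads to an existence problem.

\begin{question}
Is every transitive acyclic complex on $15$ vertices a simplex? More generally, how few vertices can a transitive acyclic, or contractible, complex have without being a simplex?
\end{question}

The first such complex, on $60$ vertices, is due to Oliver (see \cite{KSS,Lutz2}). It comes from the fixed point free action of $A_5$ found by Floyd and Richardson \cite{FR}. Lutz \cite{Lutz2} reduced the number of vertices to $30$ for acyclic complexes. His smallest contractible example has $60$ vertices and dimension $11$ (see also \cite[\S 5.11]{BL}). In the other direction, the cases with fewer than $14$ vertices are treated by computer enumeration in \cite{Lutz1}. We answer the first question in the negative.

\begin{thmb}
There is a contractible simplicial complex on $15$ vertices, not a simplex, on which $A_5$ acts transitively. Its numbers of faces in dimensions $0,\dots,5$ are $15$, $105$, $425$, $870$, $546$, $10$.
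\end{thmb}

\begin{Remark}
The proof of Theorem B uses no machine computation. We have not decided whether an acyclic example on $14$ vertices exists, so the second question is not completely answered. The complex of Theorem B is evasive (Remark \ref{rem:link}), and the conjecture itself is not settled here for $n=15$.
\end{Remark}

In \S 2 we collect the consequences of Smith theory that we need. In \S 3 we apply them to minimal transitive groups and prove Theorem A. The complex of Theorem B is constructed in \S 4.

\section{Application of fixed point theory}

Let $K$ be a finite simplicial complex with vertex set $V$. We say that $K$ is \emph{non-evasive} if it is a single point, or if it has a vertex whose link and deletion are both non-evasive. Such a complex is contractible. The evasiveness conjecture for $n$ says that a transitive non-evasive complex on $n$ vertices is a simplex. We refer to \cite{KSS} for these facts, and to \cite[Chap.~III]{Bredon} for Smith theory.

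If $H\le \Aut(K)$, the fixed set $K^H$ is the realization of a complex on the set of $H$--orbits in $V$. Its faces are the collections of orbits whose union is a face of $K$. In particular, if $H$ is transitive and $K^H$ is non-empty, then $K$ is a simplex. The following lemma is standard (see \cite{Oliver,KSS}).

\begin{lemma}\label{lem:smith}
Let $K$ be acyclic. Suppose that $H\le\Aut(K)$ has a normal $p$--subgroup $P$ such that $H/P$ is a $q$--group. Then $\chi(K^H)\equiv 1 \pmod q$. If in addition $H$ is transitive, then $K$ is a simplex.
\end{lemma}

\begin{proof}
By Smith's theorem $K^P$ is $\bF_p$--acyclic, so $\chi(K^P)=1$. After barycentric subdivision, the simplices of $K^P$ which are not fixed by $H/P$ lie in orbits of length divisible by $q$.
\end{proof}

The next observation was used in the same way in \cite{TWD}.

\begin{lemma}\label{lem:link}
Let $K$ be transitive and non-evasive. Suppose that a subgroup of $\Aut(K)$ of prime power order fixes a vertex $v$ and is transitive on $V-\{v\}$. Then $K$ is a simplex.
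\end{lemma}

\begin{proof}
We may assume that $V\neq\{v\}$. By transitivity the link of $v$ is non-evasive, and hence acyclic. The given subgroup therefore has a fixed point in the link. Thus $V-\{v\}$ is a face of the link, and $V$ is a face of $K$.
\end{proof}

\section{Restrictions in the case of two prime divisors}

We will repeatedly use the following elementary fact: if $p^a$ divides the length of an orbit of a finite group, then $p^a$ divides the length of every orbit of a Sylow $p$--subgroup contained in it. The next argument is familiar from the study of transitive groups of degree $pq$ (compare \cite{MS}).

\begin{proposition}\label{prop:simple}
Let $K$ be a transitive acyclic complex on $pq$ vertices which is not a simplex, where $p\ne q$ are primes. Then every minimal transitive subgroup $G\le \Aut(K)$ is non-abelian simple, and $G\ne A_{pq}$.
\end{proposition}

\begin{proof}
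Let $N\ne 1$ be a normal subgroup of $G$, and suppose that it is not transitive. After interchanging the primes if necessary, $N$ has $q$ orbits of length $p$. A Sylow $p$--subgroup $P$ of $N$ is transitive on each of them. By the Frattini argument $G=N\cdot N_G(P)$, so $N_G(P)$ permutes these $q$ orbits transitively. So does a Sylow $q$--subgroup $Q$ of $N_G(P)$. Then $PQ$ is transitive on $V$, contrary to Lemma \ref{lem:smith}.

Hence $N$ is transitive, and $N=G$ by minimality. The group $G$ is therefore simple, and it is non-abelian because $pq$ divides its order. Finally, $A_{pq}$ contains the proper transitive subgroup $(S_p\wr S_q)\cap A_{pq}$.
\end{proof}

To go further we need three consequences of the classification of finite simple groups. Let $\cE$ be the set of degrees $n$ of primitive groups other than $A_n$ and $S_n$.

\begin{enumerate}
\item[(C1)] A non-abelian simple transitive group of prime degree $p$ is $A_p$, or $\PSL_k(r)$ acting on points or hyperplanes with $p=(r^k-1)/(r-1)$, or one of $\PSL_2(11)$, $M_{11}$, $M_{23}$ with $p\le 23$ (see \cite[Theorem 2.1]{JZ}).
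\item[(C2)] If $p>11$ is prime, a simple primitive group of degree $2p$ is either $A_{2p}$, or $\PSL_2(r)$ acting on the projective line, with $r=2p-1$. Indeed, such a group is $2$--transitive \cite{LS}, and these are the only entries of degree $2p$ in the list \cite[Table 7.4]{Cameron}.
\item[(C3)] The number of elements of $\cE$ up to $x$ is $2\pi(x)+O(x^{1/2})$, by Cameron, Neumann and Teague \cite{CNT}.
\end{enumerate}

The set $\cE$ contains $\ell$ and $\ell+1$ for every prime $\ell\ge5$. By (C3) it has only $O(x^{1/2})$ other elements up to $x$.

\begin{proposition}\label{prop:twop}
Let $p>11$ be a prime which is not of the form $(r^k-1)/(r-1)$ with $r$ an odd prime power. Then the evasiveness conjecture holds for $n=2p$.
\end{proposition}

\begin{proof}
Let $K$ be a counterexample and let $G\le\Aut(K)$ be minimal transitive. By Proposition \ref{prop:simple}, $G$ is non-abelian simple and $G\neq A_n$. If $G$ is primitive, then $G=\PSL_2(r)$ on the projective line, by (C2). The translations fix one point and are transitive on the others, contrary to Lemma \ref{lem:link}.

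Otherwise a vertex stabilizer has index two in a subgroup $M$ of index $p$, since $G$ has no subgroup of index two. By (C1) and our hypothesis, $M$ is $A_{p-1}$, or $M_{22}$, or a point or hyperplane stabilizer in $\PSL_k(r)$ with $r$ even. In the last case the abelianization of $M$ is a quotient of that of $\GL_{k-1}(r)$. This has odd order unless $(k,r)=(3,2)$, which would give $p=7$. So $M$ has no subgroup of index two, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertion is Proposition \ref{prop:simple}. For the second, let $K$ be a counterexample to the conjecture on $n=pq\le x$ vertices, and let $G\le \Aut(K)$ be minimal transitive. We may ignore finitely many $n$.

Suppose that $G$ is primitive, so that $n\in\cE$. If $n-1$ is prime then $n$ is twice a prime, and (C2) and Lemma \ref{lem:link} give a contradiction as above. Since $n$ is not prime, (C3) leaves $O(x^{1/2})$ values of $n$.

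Suppose that $G$ is imprimitive. We may assume that a vertex stabilizer has index $q$ in a subgroup of index $p$. Then $G$ appears in (C1), and $q<p$ because $q$ divides $|G|$. For $p\ge7$ the least index of a proper subgroup of $A_{p-1}$ is $p-1$, which is not prime, so $G\ne A_p$. We are left with $G=\PSL_k(r)$, where $r^{k-1}<p\le x$ and $q$ is one of the at most $k^2\log_2r$ prime divisors of $|G|$.

If $k=2$, then $r$ is a power of two and there are $O(\log^2x)$ values of $n$. If $k=3$, there are $O(x^{1/2}/\log x)$ prime powers $r$, each giving $O(\log x)$ values. The cases $k\ge4$ together give $O(x^{1/3}\log^3x)$ values.
\end{proof}

When one prime is large, the other may occur to any power.

\begin{theorem}\label{thm:mq}
Let $m$ be a power of a prime $p$. For all primes $q$ outside a set of relative density zero, every transitive acyclic complex on $mq$ vertices is a simplex. In particular the evasiveness conjecture holds for these $n=mq$.
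\end{theorem}

\begin{proof}
We require that $q>\max(2^m,23)$, that $q$ is not of the form $(r^k-1)/(r-1)$ with $r$ a prime power, and that $dq\notin\cE$ for every divisor $d>1$ of $m$. By Brun's sieve \cite{HR}, there are $O(x/\log^2x)$ primes $q\le x$ with $dq-1$ prime. Together with (C3), this shows that we have excluded a set of primes of relative density zero.

We first note that a non-abelian simple group $T$ acting transitively on $dq$ points, with $d\mid m$, acts as $A_{dq}$. Since $q>m$ divides $|T|$, a maximal subgroup containing a point stabilizer has index $d'q$ for some $d'\mid d$. By our choice of $q$ and (C1), $T=A_{d'q}$ and this subgroup is $A_{d'q-1}$. It has no proper subgroup of index at most $m$, so $d'=d$.

Now let $K$ be acyclic on $mq$ vertices, and let $G\le \Aut(K)$ be minimal transitive. Choose $M$ maximal among the normal subgroups of $G$ whose orbit length is a power of $p$, possibly $1$. A Sylow $p$--subgroup $P$ of $M$ has the same orbits as $M$. By the Frattini argument $N_G(P)$ is transitive, so $P$ is normal in $G$. By the choice of $M$, the group $G/M$ acts faithfully on the set $\Omega$ of $M$--orbits. Let $L/M$ be a minimal normal subgroup of $G/M$, and let $Q$ be a Sylow $q$--subgroup of $L$. Each $L$--orbit $\Delta\subset\Omega$ has length $dq$ with $d\mid m$, and the $Q$--orbits in $\Omega$ have length $q$.

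We claim that $N_L(Q)$ is transitive on the $Q$--orbits in $\Delta$. If $L/M$ is abelian, then $d=1$ and there is nothing to prove. Otherwise $L/M$ is a product of isomorphic non-abelian simple groups. Since $Q$ acts non-trivially on $\Delta$, some factor $T$ has orbits in $\Delta$ of length greater than $m$, and hence divisible by $q$. It acts on each of them as the alternating group. Any other factor has order divisible by $q$, and permutes these orbits, of which there are fewer than $q$. It therefore preserves each of them, and acts trivially there because it centralizes $T$. Thus $L$ induces $A_{dq}$ on $\Delta$, and $N_L(Q)$ induces the normalizer of a Sylow $q$--subgroup of $A_{dq}$. This normalizer permutes the $d$ orbits of length $q$ transitively, which proves the claim.

Since $G=L\cdot N_G(Q)$, the group $N_G(Q)$ is transitive on the set of $PQ$--orbits in $V$. Their number divides $m$, so a Sylow $p$--subgroup $P'$ of $N_G(Q)$ is also transitive on them. The complex $J=K^{PQ}$ has at most $m$ vertices, so $|\chi(J)-1|\le 2^m<q$. Lemma \ref{lem:smith} now gives $\chi(J)=1$. If $V$ were not a face of $K$, no non-empty face of $J$ would be $P'$--invariant, and $p$ would divide $\chi(J)$. Hence $K$ is a simplex.
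\end{proof}

\section{Existence of a contractible complex on fifteen vertices}

We now prove Theorem B. The complex consists of a subcomplex whose only reduced homology is a group of order $256$, together with two free orbits of cells which cancel it.

\subsection*{The vertices}
Regard $\bF_{16}$ as a plane over $\bF_4$, with the alternating form $\langle u,v\rangle=uv^4+u^4v$. Let $V=\bF_{16}-\{0\}$. The isometry group $G\cong\SL_2(4)$ of the form is transitive on $V$. Let $\zeta\in \bF_{16}$ have order five. Then $\omega=\zeta+\zeta^{-1}$ generates $\bF_4^\times$, and $V$ is the union of the five \emph{blocks} $B_i=\bF_4^\times\zeta^i$, $0\le i\le4$. The action on the blocks identifies $G$ with $A_5$. We write $g\in G$ as the even arrangement $(g(0),\dots,g(4))$.

If $u$ and $v$ lie in different blocks, define the \emph{colour} $\kappa\in\bZ/3$ of the edge $uv$ by $\langle u,v\rangle=\omega^{1+\kappa}$. Colours are preserved by $G$, and multiplying a vertex by $\omega$ adds $1$ to the colours of the edges at that vertex. The \emph{support} of a subset of $V$ is the set of indices of the blocks which it meets. A subset is \emph{transversal} if it meets each block at most once. In a given transversal set, $ij$ denotes the colour of the edge joining $B_i$ to $B_j$.

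The map $(x,y,z)\mapsto(y+z,x+z,x+y)$ is a bijection of $(\bZ/3)^3$. Hence each colouring of a given three--element support occurs for exactly one transversal triangle. It follows that a transversal set with at least three elements is determined by its support and its colours. For the support $\{i,j,k\}$ we name the triangles as follows:
\begin{align*}
X_\alpha(i):&\quad ij=ik=\alpha,\quad jk=\alpha+1,\\
Y_\alpha(i):&\quad ij=ik=\alpha,\quad jk=\alpha-1,\\
R(i,j,k):&\quad jk=0,\quad ik=1,\quad ij=2.
\end{align*}

In the set $Z=\{1,\zeta,\dots,\zeta^4\}$ the sides of the pentagon $(0,1,2,3,4)$ have colour $0$ and the diagonals have colour $1$. This set has six $G$--translates. For an even arrangement $g=(e,a,b,c,d)$, let $C(abcd)$ be the set $gZ$ with its vertex in $B_e$ removed. Note that $C(abcd)=C(dcba)$. Starting from $C(abcd)$, multiply in turn the vertex in $B_a$ by $\omega$, the vertex in $B_d$ by $\omega^2$, and the vertex in $B_c$ by $\omega$. The resulting sets and their triangles are:
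\begin{equation}\label{eq:path}
\begin{array}{c|c|cccc}
 &(ab,ac,ad,bc,bd,cd)&abc&abd&acd&bcd\\ \hline
C(abcd)&(0,1,1,0,1,0)&X_0(b)&Y_1(d)&Y_1(a)&X_0(c)\\
F(abcd)&(1,2,2,0,1,0)&R(a,c,b)&X_1(b)&X_2(a)&X_0(c)\\
F'(abcd)&(1,2,1,0,0,2)&R(a,c,b)&Y_1(a)&Y_2(c)&Y_0(b)\\
C(acdb)&(1,0,1,1,0,0)&Y_1(b)&Y_1(a)&X_0(c)&X_0(d)
\end{array}
\end{equation}

\subsection*{The complex}
A subset $\sigma\subset V$ with support $I$ corresponds to the cell $\prod_{i\in I}(\sigma\cap B_i)$ in a product of $|I|$ triangles. The vertices of this cell are the transversal subsets of $\sigma$ with support $I$. For each ordered triple $(i,j,k)$, the following six lists are the vertices, in cyclic order, of $2$--cells with support $\{i,j,k\}$:
\begin{equation}\label{eq:cells}
\begin{array}{lllll}
s_0:&X_0(k),&R(i,j,k),&Y_1(k),&R(j,i,k)\\
s_1:&X_1(i),&R(i,j,k),&Y_2(i),&R(i,k,j)\\
t:&X_1(i),&R(i,j,k),&Y_1(k)&\\
q_0:&X_0(i),&Y_2(i),&R(i,j,k),&Y_0(j)\\
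q_1:&X_1(j),&Y_0(j),&R(i,j,k),&Y_1(k)\\
q_2:&X_2(k),&Y_1(k),&R(i,j,k),&Y_2(i)
\end{array}
\end{equation}
Indeed, comparing colours shows that in these six rows the vertices which vary lie in the blocks indexed by $\{i,j\}$, $\{j,k\}$, $\{j\}$, $\{i,k\}$, $\{i,j\}$, $\{j,k\}$ respectively. Each row describes a subset of $V$ with five elements.

\begin{definition}
Let $K$ be the complex of all subsets of the following sets:
\begin{enumerate}
\item the sets $B_i\cup B_j$;
\item the sets described by the rows of \eqref{eq:cells}, for all ordered triples;
\item the unions of two consecutive sets in \eqref{eq:path}, for all even arrangements;
\item the six translates of $Z$.
\end{enumerate}
\end{definition}

Clearly $K$ is $G$--invariant and is not a simplex. Let $Q_I$ be the cell complex formed by the faces of $K$ with support $I$. The triangles of $gZ$, and the edges read from the last four columns of \eqref{eq:path}, all occur in \eqref{eq:cells}. We therefore have the following description.
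\begin{itemize}
\item If $|I|\le2$, then $Q_I$ is a product of triangles.
\item If $|I|=3$, then $Q_I$ is the union of the cells \eqref{eq:cells}. It has $24$ vertices, $57$ edges and $30$ two--cells.
\item If $|I|=4$, then $Q_I$ consists of six vertices $C(abcd)$, joined by twelve paths \eqref{eq:path} of length three. The paths have disjoint interiors, since the types of the triangles of $F(abcd)$ or $F'(abcd)$ determine $a,b,c,d$.
\item If $|I|=5$, then $Q_I$ consists of six points.
\end{itemize}
This gives the face numbers in Theorem B.

\begin{lemma}\label{lem:pi1}
The complex $K$ is simply connected.
\end{lemma}

\begin{proof}
The union of the simplices $B_i\cup B_j$ contains the $1$--skeleton of $K$. Collapsing each block to a point maps this union to the complete graph on five vertices. The preimage of each closed simplex is a simplex, so the map is a homotopy equivalence. Every triangle of the graph is the image of the boundary of a transversal triangle of $K$.
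\end{proof}

For $I=\{i,j,k\}$, let $\Gamma_I$ be the graph with vertex set $I$ and one edge $u_{ij}$ from $i$ to $j$ for each of the six ordered pairs. Define $\varphi\colon Q_I\to\Gamma_I$ on vertices by
$$X_\alpha(i),\ Y_\alpha(i)\longmapsto i,\qquad R(i,j,k)\longmapsto k.$$
An edge whose ends have the same image is sent to that vertex. The other edges are sent to the following paths, written additively:
\begin{equation}\label{eq:phi}
\begin{array}{ll}
X_1(i)\to R(i,j,k):\ u_{ik},\qquad & X_1(i)\to Y_1(k):\ u_{ik},\\
Y_2(i)\to R(i,j,k):\ u_{ik}, & X_2(k)\to Y_2(i):\ -u_{ik},\\
Y_0(j)\to R(i,j,k):\ u_{jk}, & X_0(i)\to Y_0(j):\ u_{ik}-u_{jk}.
\end{array}
\end{equation}
The boundary of each cell in \eqref{eq:cells} goes to a null--homotopic loop, so $\varphi$ extends over $Q_I$.

\begin{lemma}\label{lem:phi}
The map $\varphi\colon Q_I\to\Gamma_I$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
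Collapse, in this order, the cells $q_0$ from the edges $X_0Y_0$, the cells $q_2$ from the edges $X_2Y_2$, the cells $q_1$ from the edges $Y_0R$, and the cells $t$ from the edges $X_1Y_1$. Next divide each square $s_1$ along its diagonal $X_1(i)Y_2(i)$, and collapse the two halves from the edges $Y_2R$.

What remains consists of three disjoint contractible subcomplexes, joined by the six edges $X_1(i)R(i,j,k)$. The subcomplex corresponding to $i$ is the square $s_0$ through $X_0(i)$ and $Y_1(i)$, with the paths $Y_1(i)X_2(i)$ and $X_0(i)Y_2(i)X_1(i)Y_0(i)$ attached. The map $\varphi$ contracts these subcomplexes and takes the six edges to the six edges of $\Gamma_I$.
\end{proof}

\subsection*{The homology}
An open simplex of $K$ with support $I$ is the product of an open simplex on $I$ with an open cell of $Q_I$. Hence $C_*(K)$ is spanned by elements $[i_0,\dots,i_s]\otimes z$, alternating in the indices, where $z$ is a cellular chain of $Q_{\{i_0,\dots,i_s\}}$. The boundary is
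$$\sum_r(-1)^r[i_0,\dots,\widehat{i_r},\dots,i_s]\otimes \mathrm{pr}_r(z)+(-1)^s[i_0,\dots,i_s]\otimes\partial z,$$
where $\mathrm{pr}_r$ is induced by the projection which omits $B_{i_r}$.

We simplify this complex in two steps. For $|I|=4$ we pass to the subcomplex of $C_*(Q_I)$ spanned by the six vertices $C(abcd)$ and the twelve paths. We then map $Q_I$ to a point for $|I|\le2$, and to $\Gamma_I$ for $|I|=3$. Filtering by $|I|$ and using Lemma \ref{lem:phi}, we see that neither step changes the homology. Call the resulting complex $D$. In degrees $0$ and $1$ it is the chain complex of the complete graph on five vertices. In higher degrees it has the following bases, up to sign:
$$
\begin{array}{lll}
D_2:& N(i,j,k)=[i,j,k]\otimes j=-N(k,j,i)&(30\text{ elements}),\\
D_3:& \text{the oriented tetrahedra }C(abcd)&(30\text{ elements}),\\
 & U(i,j,k)=[i,j,k]\otimes u_{ij}&(60\text{ elements}),\\
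D_4:& \text{the translates of }Z&(6\text{ elements}),\\
 & E(abcd)=[a,b,c,d]\otimes(\text{the path \eqref{eq:path}})&(60\text{ elements}).
\end{array}
$$
The first row of \eqref{eq:path} gives
\begin{equation}\label{eq:dC}
\partial C(abcd)=N(b,c,d)+N(c,a,d)+N(b,d,a)-N(a,b,c).
\end{equation}
Let $D'\subset D$ be the subcomplex obtained by omitting the elements $U$ and $E$.

\begin{lemma}\label{lem:low}
We have $H_1(D')=H_4(D')=0$ and $H_1(D)=H_2(D)=0$. The group $H_2(D')$ has at least $256$ elements, and if it is finite then $H_3(D')=0$.
\end{lemma}

\begin{proof}
The boundaries of the $N(i,j,k)$ span the cycles of the complete graph, so $H_1$ vanishes in both complexes. The boundaries of the $U(i,j,k)$ identify the three generators $N$ with a given support. Modulo these, $D_2$ is the group of $2$--chains of a $4$--simplex, and \eqref{eq:dC} gives the boundaries of its five tetrahedra. Hence $H_2(D)=0$.

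Each $C(abcd)$ is a face of exactly one translate of $Z$. Therefore $H_4(D')=0$, and $D'_3/\partial D'_4$ is free abelian of rank $24$. The group of $2$--cycles also has rank $30-6=24$. If $H_2(D')$ is finite, the boundary map between these two groups is injective, and $H_3(D')=0$.

Finally, for $x\in(\bZ/4)^5$ put
$$f_x(N(i,j,k))=x_k-x_i+2x_j\in\bZ/4.$$
This changes sign when $i$ and $k$ are interchanged, so it defines a cochain. Its value on \eqref{eq:dC} is $4(x_a-x_b+x_d)=0$, so it is a cocycle of $D'$. A coboundary takes the same value on $N(i,j,k)$ and $N(j,k,i)$. For $f_x$ this says that $x_k=3x_j-2x_i$ for all distinct $i,j,k$, which forces $x$ to be constant. Thus $H^2(D';\bZ/4)=\Hom(H_2(D'),\bZ/4)$ has at least $4^4$ elements.
\end{proof}

The quotient $D/D'$ is concentrated in degrees $3$ and $4$. Applying \eqref{eq:phi} to the columns of \eqref{eq:path}, we find that modulo $D'$
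\begin{align*}
\partial E(abcd)&\equiv[b,c,d]\otimes(u_{cd}-u_{bd}+u_{bc}-u_{dc})\\
&\qquad+[a,c,d]\otimes u_{ca}+[a,b,d]\otimes(u_{ba}-u_{bd})\\
&=U(c,d,b)+U(b,d,c)+U(d,c,b)+U(b,c,d)\\
&\qquad-U(b,d,a)-U(b,a,d)-U(c,a,d).
\end{align*}
Identify both $E(abcd)$ and $U(a,b,c)$ with the even arrangement $(e,a,b,c,d)\in G$. Then $D/D'$ is the complex $\bZ G\to\bZ G$ given by right multiplication by $-\lambda$, where
$$\lambda=\pi_1+\pi_2+\pi_3-\pi_4-\pi_5-\pi_6-\pi_7$$
and the $\pi_r$ are listed in \eqref{eq:table} below.

\begin{proposition}\label{prop:det}
Right multiplication by $\lambda$ on $\bZ G$ has determinant $\pm256$.
\end{proposition}

\begin{proof}
The determinant is $\prod_W\det(\lambda|W)^{\dim W}$, taken over the irreducible complex representations $\mathbf 1$, $\mathbf 3$, $\mathbf 3'$, $\mathbf 4$, $\mathbf 5$ of $A_5$. On $\mathbf 1$ the element $\lambda$ acts as $-1$.

The permutation module on the five blocks affords $\mathbf 1+\mathbf 4$. On it we have
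$$
\begin{array}{ll}
\lambda e_0=-e_0-2e_1+e_2+e_3,\qquad&\lambda e_3=e_1-2e_2-e_3+e_4,\\
\lambda e_1=-e_4,&\lambda e_4=-2e_1+e_3,\\
\lambda e_2=2e_1-2e_3-e_4.&
\end{array}
$$
The determinant is $\pm4$, so $\det(\lambda|\mathbf 4)=\pm4$.

For the other representations we use the oriented pentagons
$$
\begin{array}{lll}
P_1=(0,1,2,3,4),&P_2=(0,2,1,4,3),&P_3=(0,3,1,2,4),\\
P_4=(0,1,3,4,2),&P_5=(0,2,3,1,4),&P_6=(0,1,4,2,3),
\end{array}
$$
where $-P_s$ denotes $P_s$ with its orientation reversed. The $\pi_r$ act as follows:
\begin{equation}\label{eq:table}
\begin{array}{c|rrrrrr}
 &P_1&P_2&P_3&P_4&P_5&P_6\\ \hline
\pi_1=(3,2,4,1,0)&-P_6&P_4&P_3&-P_1&-P_2&-P_5\\
\pi_2=(0,2,1,4,3)&P_2&P_1&-P_3&-P_4&P_6&P_5\\
\pi_3=(2,3,1,4,0)&P_5&-P_3&-P_4&P_1&P_2&P_6\\
\pi_4=(1,3,4,2,0)&P_4&P_2&P_1&-P_5&P_6&-P_3\\
\pi_5=(0,2,4,3,1)&-P_4&-P_3&-P_6&P_5&-P_1&P_2\\
\pi_6=(0,4,3,2,1)&-P_1&-P_2&-P_4&-P_3&-P_6&-P_5\\
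\pi_7=(1,2,3,4,0)&P_1&-P_5&P_6&P_3&P_4&-P_2
\end{array}
\end{equation}
This module has character values $6,-2,0,1$ on elements of orders $1,2,3,5$, so it affords $\mathbf 3+\mathbf 3'$. From the table,
$$
\begin{array}{lll}
\lambda P_1=P_2+P_5-P_6,\quad&\lambda P_3=-P_1,\quad&\lambda P_5=P_1-P_4+P_6,\\
\lambda P_2=P_1+P_4+P_5,&\lambda P_4=-P_4,&\lambda P_6=P_3+P_5+P_6.
\end{array}
$$
The image of $\lambda$ contains in turn $P_1$, $P_4$, $P_5$, $P_6$, $P_2$, $P_3$. Hence $\det(\lambda|\mathbf 3+\mathbf 3')=\pm1$.

Omitting the signs in \eqref{eq:table} gives the permutation module on the unoriented pentagons $p_1,\dots,p_6$, which affords $\mathbf 1+\mathbf 5$. Here
$$
\begin{array}{ll}
\lambda p_1=-2p_1+p_2-2p_4+p_5+p_6,\quad&\lambda p_4=2p_1-2p_3+p_4-2p_5,\\
\lambda p_2=p_1-2p_2+p_4-p_5,&\lambda p_5=-p_1+2p_2-p_4-p_6,\\
\lambda p_3=-p_1+2p_3-2p_6,&\lambda p_6=-2p_2-p_3+p_5+p_6.
\end{array}
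$$
In the cokernel, the relations $\lambda p_2$, $\lambda p_5$, $\lambda p_6$ give
$$p_5=-p_6,\qquad p_3=-2p_2,\qquad p_1=2p_2-p_4-p_6.$$
The relations $\lambda p_4$, $\lambda p_3$, $\lambda p_1$ then give in turn $p_4=8p_2$, $p_6=2p_2$ and $p_2=0$. The cokernel is zero, so $\det(\lambda|\mathbf 5)=\pm1$. The product of all the factors is $\pm4^4$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{prop:det}, $H_4(D/D')=0$ and $H_3(D/D')=\coker\lambda$ has order $256$. Lemma \ref{lem:low} gives $H_4(D)=0$ and an exact sequence
$$0\to H_3(D')\to H_3(D)\to\coker\lambda\to H_2(D')\to0.$$
Thus $H_2(D')$ is finite, and so $H_3(D')=0$. Since $H_2(D')$ has at least $256$ elements, the surjection from $\coker\lambda$ is an isomorphism. Hence $H_3(D)=0$, and $K$ is acyclic. It is simply connected by Lemma \ref{lem:pi1}, and therefore contractible.
\end{proof}

\begin{remark}\label{rem:link}
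By transitivity, the link of a vertex of $K$ has face numbers $14$, $85$, $232$, $182$, $4$. Its Euler characteristic is $-17$, so $K$ is evasive. A proof of the conjecture for $n=15$ would have to use more than contractibility, for instance the conditions on links employed in \cite{TWD}. The same holds for every multiple of $15$, since a join of copies of $K$ is again transitive and contractible.
\end{remark}

\end{document}
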